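\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

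\title{The complexity of limits of ideals of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is NP-hard to decide whether a homogeneous ideal in three variables is a limit of ideals of points. It follows that computing the simultaneous border rank of ternary forms is NP-hard. We also show that the variety of all such limits need not be normal. These results come from a local model for an open subset of the multigraded Hilbert scheme of the plane. On this subset we obtain a necessary and sufficient condition for being a limit, stated in terms of filtrations of two modules of finite length.
\end{abstract}

\section{Introduction}
The problem studied in this paper comes from decompositions of forms into sums of powers. A tuple of forms $(f_1,\ldots,f_m)$ of degrees $d_1,\ldots,d_m$ has simultaneous rank at most $r$ if there are linear forms $\ell_1,\ldots,\ell_r$ with $f_j\in\langle \ell_1^{d_j},\ldots,\ell_r^{d_j}\rangle$ for all $j$. It has simultaneous border rank at most $r$ if it is a limit of such tuples.

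Buczy\'nska and Buczy\'nski \cite{BB21} translated questions about border rank into questions about limits of homogeneous ideals of $r$ points. The limits are taken degree by degree, and they form an irreducible component, called $\Slip$, of a multigraded Hilbert scheme. This method has given new lower bounds, for instance for matrix multiplication \cite{CHL23}. To use it in full one has to decide which ideals lie on $\Slip$. Necessary conditions, some sufficient conditions and complete answers for small $r$ were obtained by Ma\'ndziuk \cite{Man22} and by Jelisiejew and Ma\'ndziuk \cite{JM22}. See \cite{Man26} for recent work on lower bounds that go beyond the weak form of the method.

These criteria are mostly containments of ideals and bounds on the dimensions of $\Hom$ and $\Ext$ groups, so they can be tested by linear algebra. It is natural to ask whether tests of this kind can give a complete answer. The plane is the first nontrivial case and looks favourable. Its Hilbert scheme of points is smooth and irreducible \cite{Fog68}, so non-smoothable schemes do not occur, and all saturated ideals of finite schemes are described by the Hilbert--Burch theorem. We show that nevertheless the problem for the plane is at least as hard as deciding whether a system of quadrics has a common zero.

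\subsection{Notation}
We work over $\CC$ and put $S=\CC[x,y,z]$. For a positive integer $r$ let $h_r(d)=\min\{\dim S_d,r\}$, and let $e$ be the smallest integer with $\dim S_e\geq r$. The homogeneous ideals $I\subseteq S$ such that $S/I$ has Hilbert function $h_r$ are parametrized by a projective scheme $\Hilb^{h_r}_S$, see \cite{HS04}. There is a morphism
\[
\sigma\colon \Hilb^{h_r}_S\to \mathcal{H}ilb_r(\PP^2),\qquad [I]\mapsto[\Proj S/I].
\]
We write $\Slip_r$ for the closure, with its reduced structure, of the set of ideals of $r$ distinct points. Since $\mathcal{H}ilb_r(\PP^2)$ is irreducible, $\Slip_r$ is also the closure of the set of all saturated ideals in $\Hilb^{h_r}_S$.

Let $\cU_r\subseteq\mathcal{H}ilb_r(\PP^2)$ be the open subset of schemes whose Hilbert function agrees with $h_r$ in all degrees other than $e$ and $e+1$. A \emph{Kronecker module} is a finite-dimensional graded $S$-module concentrated in degrees $e$ and $e+1$. Equivalently, it is a representation of the quiver with two vertices and three parallel arrows. To $[Z]\in\cU_r$ we attach the Kronecker module
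\[
N_Z=H^1(\cI_Z(e))\oplus H^1(\cI_Z(e+1)).
\]
If $\sigma([I])=[Z]$, then $I^{\mathrm{sat}}/I$ is a Kronecker module with the same Hilbert function as $N_Z$.

\subsection{Main results}
Our criterion compares the two modules defined above.

\begin{definition}\label{def:opposite}
Two representations $M$ and $N$ of a quiver are \emph{opposite} if there are filtrations by subrepresentations
\[
M=M^0\supseteq M^1\supseteq\cdots\supseteq M^{s+1}=0,\qquad 0=N^{-1}\subseteq N^0\subseteq\cdots\subseteq N^s=N
\]
and isomorphisms $M^i/M^{i+1}\cong N^i/N^{i-1}$ for $0\leq i\leq s$.
\end{definition}

We begin with a small illustration.

\begin{example}\label{ex:six}
Let $Z$ consist of five points on the line $x=0$ and the point $[1:0:0]$. Here $r=6$, $e=2$ and the ideal of $Z$ is $J=(xy,xz,f)$ for a quintic $f\in\CC[y,z]$. An ideal $I$ in the fiber of $\sigma$ is determined by an arbitrary hyperplane $I_3\subseteq J_3$, so the fiber is $\PP^4$. The module $N_Z$ is $H^1(\cO_{\PP^1}(-3))\oplus H^1(\cO_{\PP^1}(-2))$. It is annihilated by $x$ and has no nonzero submodule concentrated in degree $2$. It follows that $J/I$ and $N_Z$ are opposite exactly when $x$ annihilates $J/I$. By the next theorem, $\Slip_6$ meets the fiber in the plane $\{I\mid x^2y,x^2z\in I\}$.
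\end{example}

\begin{theorem}\label{thm:criterion}
Let $[I]\in\Hilb_S^{h_r}$ and assume that $[Z]=\sigma([I])$ belongs to $\cU_r$. Then $[I]\in\Slip_r$ if and only if the modules $I^{\mathrm{sat}}/I$ and $N_Z$ are opposite.
\end{theorem}

Theorem~\ref{thm:local_model} is a more precise version, which describes $\Hilb^{h_r}_S$ and $\Slip_r$ near $[I]$ up to smooth morphisms. The two modules can be chosen with enough freedom to encode any system of quadrics. This gives our main result.

\begin{theorem}\label{thm:hardness}
Given quadratic forms $q_1,\ldots,q_c\in\mathbb{Q}[t_1,\ldots,t_k]$, one can compute in polynomial time an integer $r$ and generators, with rational coefficients, of an ideal $[I]\in\Hilb^{h_r}_S$ such that
\[
[I]\in\Slip_r\quad\Longleftrightarrow\quad q_1,\ldots,q_c\text{ have a common zero in }\PP^{k-1}(\CC).
\]
Moreover, $r$ is bounded by a polynomial in $k$. In particular, it is NP-hard to decide whether an ideal in three variables is a limit of ideals of points, or whether it is a limit of saturated ideals.
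\end{theorem}

\begin{corollary}\label{cor:border_rank}
It is NP-hard to decide whether a tuple of ternary forms has simultaneous border rank at most $r$. This holds already when the degrees of the forms take at most four consecutive values.
\end{corollary}

In both statements a form is given by the list of all its coefficients. The local model also gives information about singularities.

\begin{theorem}\label{thm:nonnormal}
The variety $\Slip_{378}$ is not normal.
\end{theorem}

\subsection{Scope of the results and sources of the methods}

\subsubsection{What is and what is not proved}
By Theorem~\ref{thm:hardness}, no test running in polynomial time characterizes $\Slip_r$ for all $r$, unless $\mathrm{P}=\mathrm{NP}$. In the hardness results for tensor rank and Waring rank in \cite{Has90} and \cite{Shi16} the degree is fixed and the number of variables grows. Here the number of variables is three and the degree grows. Three is the smallest possible number in Theorem~\ref{thm:hardness}, since on $\PP^1$ every ideal with the Hilbert function of $r$ points is principal, and hence is a limit of ideals of points.

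The exact criterion is proved only over $\cU_r$. We do not prove hardness for monomial or Borel-fixed ideals, and Corollary~\ref{cor:border_rank} makes no claim about a single ternary form.

\subsubsection{Earlier ideas that we use}
The description of limits of isomorphisms by two filtrations is the classical theory of complete collineations, see \cite{Tha99}. Its version for objects of an abelian category appears in \cite{AHH23}. We deform saturated ideals by perturbing their Hilbert--Burch matrices, following \cite{Ell75} and \cite{Sch77}. Tangent space computations for the strata of $\mathcal{H}ilb_r(\PP^2)$ with fixed Hilbert function were used in \cite{DV07} to study incidences between these strata. The passage from quadrics to subrepresentations in Section~\ref{sec:encoding} adapts the construction of Reineke \cite{Rei13}.

\section{Limits of isomorphisms of quiver representations}\label{sec:quivers}

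Fix a finite quiver, possibly with loops, and a finite-dimensional vector space at each vertex. Let $\Rep$ be the affine space of representations on these vector spaces. Let $\cG$ be the affine scheme of triples $(M,N,g)$, where $M,N\in\Rep$ and $g\colon M\to N$ is a homomorphism. We denote by $\cG^\circ$ the closure, with its reduced structure, of the locus where $g$ is invertible. It is irreducible, because on that locus $N$ is determined by $M$ and $g$.

\begin{proposition}\label{prop:limits}
A point $(M,N,g)$ of $\cG$ lies in $\cG^\circ$ if and only if there are filtrations and isomorphisms as in Definition~\ref{def:opposite} such that $g$ is the composition
\[
M\to M^0/M^1\cong N^0\subseteq N.
\]
In particular, $(M,N,0)\in\cG^\circ$ if and only if $M$ and $N$ are opposite.
\end{proposition}
\begin{proof}
Assume that $(M,N,g)\in\cG^\circ$. There is a $\CC[[t]]$-point of $\cG$ with this special fiber such that $g(t)$ is invertible over $\CC((t))$. We put $g(t)$ in Smith normal form at each vertex. After changes of bases over $\CC[[t]]$, the source and the target are both $\bigoplus_{i=0}^s G_i\otimes\CC[[t]]$, and $g(t)$ is multiplication by $t^i$ on the $i$-th summand. Here each $G_i$ is a collection of vector spaces indexed by the vertices. For an arrow, let $\mu_{ji}(t)$ and $\nu_{ji}(t)$ be the blocks from $G_i$ to $G_j$ of its actions on the source and on the target. Since $g(t)$ is a homomorphism, we have
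\begin{equation}\label{eq:blocks}
t^j\mu_{ji}(t)=t^i\nu_{ji}(t).
\end{equation}
Hence $\mu_{ji}(0)=0$ for $j<i$, $\nu_{ji}(0)=0$ for $j>i$, and $\mu_{ii}(0)=\nu_{ii}(0)$. The filtrations $M^i=\bigoplus_{j\geq i}G_j$ and $N^i=\bigoplus_{j\leq i}G_j$ have the required properties.

Conversely, split the given filtrations as filtrations of vector spaces, and use the given isomorphisms to identify both underlying spaces with $\bigoplus_iG_i$. For each arrow the blocks of $M$ and $N$ satisfy $\mu_{ji}=0$ for $j<i$, $\nu_{ji}=0$ for $j>i$, and $\mu_{ii}=\nu_{ii}$. Put
\[
(\mu_{ji}(t),\nu_{ji}(t))=
\begin{cases}
(\mu_{ji},\,t^{j-i}\mu_{ji}) & \text{ if } j\geq i,\\
(t^{i-j}\nu_{ji},\,\nu_{ji}) & \text{ if } j<i,
\end{cases}
\]
and let $g(t)$ act on $G_i$ by $t^i$. Then \eqref{eq:blocks} holds. We obtain a curve in $\cG$ through $(M,N,g)$ on which $g(t)$ is invertible for $t\neq0$.

The last claim follows because we may shift the indices so that $G_0=0$.
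\end{proof}

We use two quivers. The first is the quiver of Kronecker modules. The second has one vertex and two loops, so that a representation is a vector space $E$ with two endomorphisms $\alpha$ and $\beta$. To such an $E$ we attach the Kronecker module $K(E)$ with $K(E)_e=E\oplus E$, $K(E)_{e+1}=E$ and
\[
x\cdot(u,v)=\alpha u+\beta v,\qquad y\cdot(u,v)=u,\qquad z\cdot(u,v)=v.
\]

\begin{lemma}\label{lem:two_quivers}
Let $\cG_K$ be the scheme $\cG$ for Kronecker modules of dimensions $(2n,n)$, and let $\cG_L$ be the one for $n$-dimensional representations of the quiver with two loops. There is an open subset of $\cG_K$ containing all points $(K(E),K(F),0)$ which is isomorphic to $\operatorname{GL}_{2n}^2\times\cG_L$. The isomorphism sends $(K(E),K(F),0)$ to $(1,1,(E,F,0))$, and it identifies the part of $\cG_K^\circ$ in this subset with $\operatorname{GL}_{2n}^2\times\cG_L^\circ$.
\end{lemma}
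\begin{proof}
Take the subset where the maps $(y,z)\colon M_e\to M_{e+1}^{\oplus2}$ and $(y,z)\colon N_e\to N_{e+1}^{\oplus2}$ are invertible. These two maps give the factor $\operatorname{GL}_{2n}^2$. They identify $M$ and $N$ with $K(E)$ and $K(F)$ for unique $E$ and $F$. A graded linear map $K(E)\to K(F)$ commutes with $y$ and $z$ if and only if it has the form $(g\oplus g,g)$. It then commutes with $x$ if and only if $g$ commutes with $\alpha$ and $\beta$. Finally, it is invertible if and only if $g$ is.
\end{proof}

\section{A local model for the multigraded Hilbert scheme}\label{sec:model}

Fix $[Z]\in\cU_r$. Let $J$ be its saturated ideal, and put $R=S/J$, $P=J/J_{\geq e+2}$ and $N=N_Z$. By the definition of $\cU_r$ we have
\begin{equation}\label{eq:vanishing}
J_d=0\text{ for }d<e,\qquad H^1(\cI_Z(d))=0\text{ for }d\geq e+2.
\end{equation}
Thus $P$ is a Kronecker module. Let $\Rep_P$ and $\Rep_N$ be the affine spaces of Kronecker module structures on the graded vector spaces underlying $P$ and $N$. Let $\cW$ be the scheme of triples $(P',N',\psi)$, where $P'\in\Rep_P$, $N'\in\Rep_N$ and $\psi\colon P'\to N'$ is a homomorphism. Linearizing the equations of $\cW$ we get
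\begin{equation}\label{eq:tangent}
T_{(P,N,0)}\cW=\Rep_P\oplus\Rep_N\oplus\Hom_S(P,N)_0.
\end{equation}

On $\cU_r$ we have the evaluation maps $\ev_d\colon S_d\otimes\cO\to\mathcal{E}_d$, where $\mathcal{E}_d$ is the vector bundle with fiber $H^0(\cO_{Z'}(d))$ at $[Z']$. At that point the kernel and the cokernel of $\ev_d$ are $H^0(\cI_{Z'}(d))$ and $H^1(\cI_{Z'}(d))$.

\begin{lemma}\label{lem:presentation}
There are an open neighbourhood $U\subseteq\cU_r$ of $[Z]$ and a morphism $\tau\colon U\to\cW$ with $\tau([Z])=(P,N,0)$ that have the following property. After any base change to a scheme over $U$, the kernel and the cokernel of $\psi$ are identified with those of $\ev_e\oplus\ev_{e+1}$, compatibly with multiplication by $x,y,z$.
\end{lemma}
\begin{proof}
Let $d\in\{e,e+1\}$. Row and column operations near $[Z]$ give decompositions into free summands
\[
S_d\otimes\cO_U=\mathcal{P}_d\oplus\mathcal{C}_d,\qquad \mathcal{E}_d|_U=\mathcal{N}_d\oplus\mathcal{C}'_d
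\]
in which $\ev_d$ is the direct sum of a map $\psi_d\colon\mathcal{P}_d\to\mathcal{N}_d$ vanishing at $[Z]$ and an isomorphism $\mathcal{C}_d\to\mathcal{C}'_d$. We trivialize $\mathcal{P}_d$ and $\mathcal{N}_d$ by their fibers $P_d$ and $N_d$ at $[Z]$. Multiplication by a variable commutes with the evaluation maps, which are block diagonal. Therefore its blocks $\mathcal{P}_e\to\mathcal{P}_{e+1}$ and $\mathcal{N}_e\to\mathcal{N}_{e+1}$ commute with $\psi=\psi_e\oplus\psi_{e+1}$. These blocks and $\psi$ define $\tau$.

After any base change we have $\ker\ev_d=\ker\psi_d$ and $\coker\ev_d=\coker\psi_d$. A variable maps $\ker\ev_e$ into $\ker\ev_{e+1}\subseteq\mathcal{P}_{e+1}$, so on the kernel it agrees with the chosen block. The same holds for the cokernel, because $\mathcal{C}'_{e+1}$ maps to zero there.
\end{proof}

Let $G$ be the product of the general linear groups of $P_e$, $P_{e+1}$, $N_e$ and $N_{e+1}$. It acts on $\cW$. We show that $\tau$ is smooth at $[Z]$ up to this action. The next two lemmas deal with the summands in \eqref{eq:tangent}. Both rely on the fact that $J$ has projective dimension one.

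\begin{lemma}\label{lem:normal_directions}
The last component $T_{[Z]}U\to\Hom_S(P,N)_0$ of the differential of $\tau$ is surjective.
\end{lemma}
\begin{proof}
Let $w$ be a linear form that vanishes at no point of $Z$. We have $R_w=\bigoplus_dH^0(\cO_Z(d))$ and an exact sequence of graded $S$-modules
\[
0\to R\to R_w\to Q\to0,\qquad Q=\bigoplus_dH^1(\cI_Z(d)).
\]
The tangent space at $[Z]$ is $\Hom(\cI_Z,\cO_Z)=\Hom_S(J,R_w)_0$. If $\xi$ is a tangent vector, then a form $f\in J$ restricts to $\pm\varepsilon\xi(f)$ on the corresponding family over $\CC[\varepsilon]/(\varepsilon^2)$. Thus, up to sign, the derivative of $\psi$ along $\xi$ is the part in degrees $e$ and $e+1$ of the composition $J\to R_w\to Q$. By \eqref{eq:vanishing} we have $\Hom_S(P,N)_0=\Hom_S(J,Q)_0$. It is therefore enough to prove that
\[
\Ext^1_S(J,R)\to\Ext^1_S(J,R_w)
\]
is injective. Let $\omega=\Ext^1_S(J,S)=\Ext^2_S(R,S)$. Since $J$ has projective dimension one, the functor $\Ext^1_S(J,-)$ is isomorphic to $\omega\otimes_S-$. Up to a shift, $\omega$ is the canonical module of $R$. So it is a Cohen--Macaulay $R$-module of dimension one and $w$ is a nonzerodivisor on it. The map in question is $\omega\to\omega_w$, which is injective.
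\end{proof}

\begin{lemma}\label{lem:stratum_directions}
The subspace $\Rep_P\oplus\Rep_N\oplus0$ of \eqref{eq:tangent} is contained in the sum of the image of the differential of $\tau$ and the tangent space to the $G$-orbit.
\end{lemma}
\begin{proof}
Let $D=\CC[\varepsilon]/(\varepsilon^2)$. A vector in this subspace is a pair of flat deformations $P'$ and $N'$ of $P$ and $N$ over $D$. By \eqref{eq:vanishing} the ideal $J$ is $(e+3)$-regular. Hence its minimal resolution has the form
\[
0\to F_1=\bigoplus_jS(-b_j)\xrightarrow{\ \Phi\ }F_0=\bigoplus_iS(-a_i)\to J\to0,
\]
with $e\leq a_i\leq e+3$ and $e+1\leq b_j\leq e+4$. By the Hilbert--Burch theorem \cite[Thm.~3.2]{Eis05} we may assume that $F_0\to J$ is given by the signed maximal minors of $\Phi$.

Let $\Phi_\varepsilon$ be any homogeneous lift of $\Phi$ over $D$. Together with its signed maximal minors it forms a complex lifting the resolution of $R$. This complex is therefore a resolution of a flat deformation of $R$, and we get a $D$-point $Z_\varepsilon$ of $U$. The sheafified resolution and Serre duality give
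\begin{equation}\label{eq:cohomology}
H^0(\cI_{Z_\varepsilon}(d))=(\coker\Phi_\varepsilon)_d,\qquad
H^1(\cI_{Z_\varepsilon}(d))=\Hom_D\big((\coker\Phi_\varepsilon^{T})_{-d-3},D\big),
\end{equation}
compatibly with the action of $S$. We choose $\Phi_\varepsilon$ so that in degrees $e$ and $e+1$ these modules are $P'$ and $N'$.

The surjection $F_0\to P$ lifts to a surjection $F_0\otimes D\to P'$. Since $(F_1)_e=0$, its kernel is zero in degree $e$. In degree $e+1$ the kernel is a free $D$-module that reduces to $\Phi((F_1)_{e+1})$. We lift the columns of $\Phi$ with $b_j=e+1$ to a basis of this module.

Dually, $F_1^*$ is generated in degrees at least $-e-4$, and $F_0^*$ is generated in degrees at least $-e-3$. The kernel of $\Phi^T$ is $\Hom_S(J,S)=S$, so $\Phi^T$ is injective in negative degrees. The part of $\coker\Phi^T$ in degrees $-e-4$ and $-e-3$ is the dual of $N$, up to a shift. Hence the argument of the previous paragraph applies to the $D$-dual of $N'$. It prescribes lifts of the rows of $\Phi$ with $a_i=e+3$.

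An entry lying both in such a row and in a column with $b_j=e+1$ has degree $-2$, so it is zero in both prescriptions. Thus there is a matrix $\Phi_\varepsilon$ satisfying the two of them. Consider the point $\tau(Z_\varepsilon)$. By Lemma~\ref{lem:presentation} and \eqref{eq:cohomology}, the kernel of $\psi$ is $P'$. It has the same length as the source of $\psi$, so $\psi=0$. The source and the target of $\psi$ are then isomorphic to $P'$ and $N'$ by isomorphisms that reduce to the identity modulo $\varepsilon$. This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:local_model}
Let $[I]\in\sigma^{-1}([Z])$ and $M=J/I$. Let $\cG$ be the scheme from Section~\ref{sec:quivers} for Kronecker modules with the dimensions of $N$. There are a scheme $T$, a point $o\in T$ and smooth morphisms
\[
\Hilb_S^{h_r}\xleftarrow{\ p\ }T\xrightarrow{\ q\ }\cG
\]
such that $p(o)=[I]$, $q(o)=(M,N,0)$ and $p^{-1}(\Slip_r)=q^{-1}(\cG^\circ)$.
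\end{theorem}
\begin{proof}
Consider the morphism $G\times U\to\cW$ given by $(\gamma,u)\mapsto\gamma\cdot\tau(u)$. Its source is smooth by \cite{Fog68}. Its differential at $(1,[Z])$ is surjective by Lemmas~\ref{lem:normal_directions} and~\ref{lem:stratum_directions}. By Lemma~\ref{lem:smoothness} it is smooth on a neighbourhood $\Omega$ of this point.

Let $\widetilde{\cW}\to\cW$ be the scheme parametrizing graded submodules $L'\subseteq P'$ such that $\psi(L')=0$ and $P'/L'$ is locally free with the ranks of $N$. It is a closed subscheme of the product of $\cW$ with two Grassmannians. We claim that
\[
\sigma^{-1}(U)=U\times_{\cW}\widetilde{\cW}.
\]
Indeed, take a family of ideals with Hilbert function $h_r$ lying over a family of schemes in $U$. Its part of degree $d$ is contained in $\ker\ev_d$. It is zero for $d<e$. For $d\geq e+2$ it equals $\ker\ev_d$, since both are subbundles of corank $r$. So the family amounts to a choice of subbundles of corank $r$ in degrees $e$ and $e+1$ that are annihilated by the evaluation maps and compatible with multiplication. The claim now follows from Lemma~\ref{lem:presentation}.

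The map $\widetilde{\cW}\to\cW$ is $G$-equivariant. Hence $T_0=\Omega\times_{\cW}\widetilde{\cW}$ is isomorphic to an open subset of $G\times\sigma^{-1}(U)$, and it is smooth over both $\Hilb_S^{h_r}$ and $\widetilde{\cW}$. Let $o\in T_0$ correspond to $(1,[I])$.

Let $L=I_e\oplus I_{e+1}\subseteq P$. Choose a graded vector space complement of $L$ and identify it with the space underlying $M$. On the open subset of $\widetilde{\cW}$ where $L'$ is transversal to this complement, $L'$ is the graph of a graded linear map $L\to M$. In the decomposition $P'=L'\oplus M$ the variables act by block triangular matrices. Furthermore, $\psi$ is the projection onto $M'=P'/L'$ followed by a homomorphism $g\colon M'\to N'$. The map $L\to M$ and the blocks other than $M'$ are unconstrained. So this open subset is the product of an affine space and $\cG$. We let $T$ be its preimage in $T_0$, with the induced maps $p$ and $q$.

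The ideal corresponding to a closed point of $T$ is saturated if and only if $L'=\ker\psi$, that is, if and only if $g$ is invertible. Smooth morphisms are open, so taking preimages under them commutes with taking closures. They also preserve reducedness. This gives $p^{-1}(\Slip_r)=q^{-1}(\cG^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:local_model} we have $[I]\in\Slip_r$ if and only if $(M,N,0)\in\cG^\circ$. We conclude by Proposition~\ref{prop:limits}.
\end{proof}

\section{Ideals with prescribed modules}\label{sec:ideals}

For a sequence of complex numbers $\lambda=(\lambda_1,\ldots,\lambda_n)$ we define a representation $F_\lambda$ of the quiver with two loops. It has a basis $f_1,\ldots,f_n$ with
\[
\alpha f_i=\lambda_if_i,\qquad \beta f_i=f_{i+1},
\]
where $f_{n+1}=0$. Since $\beta$ is a single Jordan block, the only nonzero subrepresentations of $F_\lambda$ are the spaces $\langle f_i,\ldots,f_n\rangle$.

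\begin{proposition}\label{prop:realization}
Let $E$ be an $n$-dimensional representation of the quiver with two loops, let $\lambda\in\CC^n$, and put $r=\binom{3n+1}{2}$. There is a point $[I]\in\Hilb_S^{h_r}$ such that $[Z]=\sigma([I])$ lies in $\cU_r$ and
\[
I^{\mathrm{sat}}/I\cong K(E),\qquad N_Z\cong K(F_\lambda).
\]
If $E$ and $\lambda$ have rational entries, then generators of $I$ can be computed in polynomial time.
\end{proposition}
\begin{proof}
We have $e=3n-1$ and $r=\dim S_e$. Define the following three matrices.
\begin{itemize}
\item $B$ has rows indexed by $0,\ldots,2n-1$ and columns indexed by $1,\ldots,2n-1$. Its $i$-th column has $z$ in row $i-1$, has $-y$ in row $i$, and is zero elsewhere.
\item $C$ has size $2n\times n$. Its only nonzero entry is $z^4$, in the last row and the last column.
\item $A=x\cdot\operatorname{id}-y\alpha-z\beta$, where $\alpha$ and $\beta$ are the matrices of $F_\lambda$.
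\end{itemize}
They define a homogeneous map
\[
\Phi=\begin{pmatrix}B&C\\0&A\end{pmatrix}\colon\ S(-e-1)^{2n-1}\oplus S(-e-4)^n\to S(-e)^{2n}\oplus S(-e-3)^n.
\]
Deleting the first row of $\Phi$ gives the minor $\pm y^{2n-1}\prod_i(x-\lambda_iy)$, which has degree $e$. Deleting the row that contains the first row of $A$ gives the minor $\pm z^{3n+2}$. These two forms are coprime. By the Hilbert--Burch theorem the maximal minors of $\Phi$ generate the saturated ideal $J$ of a finite scheme $Z$, and $\Phi$ is a free resolution of $J$.

The group $H^1(\cI_Z(d))$ is the kernel of the map induced by $\Phi$ on the second cohomology of the $d$-th twists. For $d\geq e$ it is therefore the kernel of
\[
A\colon H^2(\cO_{\PP^2}(d-e-4))^n\to H^2(\cO_{\PP^2}(d-e-3))^n.
\]
It vanishes for $d\geq e+2$ and equals $\CC^n$ for $d=e+1$. For $d=e$ it is
\[
\{(m_x,m_y,m_z)\in S_1^*\otimes\CC^n\mid m_x=\alpha m_y+\beta m_z\},
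\]
and $x,y,z$ act by the three projections. This module is $K(F_\lambda)$. Since $\dim J_e=2n=\dim H^1(\cI_Z(e))$, the length of $Z$ is $\dim S_e=r$. As $J_d=0$ for $d<e$, we conclude that $[Z]\in\cU_r$.

The Kronecker module $J/J_{\geq e+2}$ has generators $w_0,\ldots,w_{2n-1}$ in degree $e$ and relations $zw_{i-1}=yw_i$. Let $u_1,\ldots,u_n$ be a basis of $E$ and put
\[
(v_0,v_1,\ldots,v_{2n})=(0,u_1,0,u_2,0,\ldots,u_n,0).
\]
The assignment $w_i\mapsto(v_i,v_{i+1})$ respects the relations, so it defines a homomorphism $J\to K(E)$. It is bijective in degree $e$. Since $K(E)$ is generated in that degree, it is surjective. Let $I$ be its kernel. The modules $K(E)$ and $N_Z$ have the same Hilbert function, so $S/I$ has Hilbert function $h_r$.

The ideal $I$ is generated in degrees at most $e+3$. Its parts in these degrees are obtained from the minors of $\Phi$ by linear algebra with matrices of size polynomial in $n$. The minors are forms in three variables of degree at most $3n+2$, so they can be computed in polynomial time by interpolation.
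\end{proof}

\section{Encoding systems of quadrics}\label{sec:encoding}

Let $q_1,\ldots,q_c$ be quadratic forms in $t_1,\ldots,t_k$. Replacing each monomial $t_it_j$ by $u_{ij}$ turns them into linear forms on the space of symmetric $k\times k$ matrices $u$. Let $V$ be the subspace on which these linear forms vanish. Every symmetric matrix of rank one has the form $tt^T$. Hence the common zeros of the quadrics in $\PP^{k-1}$ correspond to the lines in $V$ spanned by matrices of rank one. We assume that $m=\dim V$ is positive.

Let $W=\CC^k$ and let $V_1,\ldots,V_k$ be copies of $V$. We define a representation of the quiver with two loops on
\[
E=\CC\oplus V_1\oplus\cdots\oplus V_k\oplus V\oplus W.
\]
The operator $\alpha$ acts on the listed summands by the scalars $0,1,\ldots,k,k+1,k+2$, respectively. The operator $\beta$ is zero on $\CC$, $V$ and $W$. It sends $u\in V_i$ to the pair consisting of $u\in V$ and the $i$-th column of $u$ in $W$. Put $n=\dim E=(k+1)(m+1)$ and
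\[
\lambda=\big(k+1,\ k+2,\ 1,\ldots,k,\ 0,\ (k+1)^{[m-1]},\ (k+2)^{[k-1]},\ 1^{[m-1]},\ldots,k^{[m-1]}\big),
\]
where $a^{[j]}$ stands for $j$ repetitions of $a$. A \emph{$\lambda$-chain} is a chain of subrepresentations
\[
0=E_0\subset E_1\subset\cdots\subset E_n=E
\]
such that $E_i/E_{i-1}$ is one-dimensional with $\alpha=\lambda_i$ and $\beta=0$.

\begin{lemma}\label{lem:chains}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:chains_a} Suppose that $E$ and $F_\lambda$ are given filtrations as in Definition~\ref{def:opposite}. After removing repeated terms, the filtration of $E$ is a $\lambda$-chain. Every $\lambda$-chain arises in this way.
\item\label{it:chains_b} A $\lambda$-chain exists if and only if $V$ contains a matrix of rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
Each nonzero factor of a filtration of $F_\lambda$ is spanned by the classes of consecutive vectors $f_i,\ldots,f_j$. If $j>i$, then on this factor $\beta$ has a nonzero component from the $\lambda_i$-eigenspace of $\alpha$ to the $\lambda_{i+1}$-eigenspace. On $E$, and hence on every subquotient of $E$, the nonzero components of $\beta$ go from eigenvalues in $\{1,\ldots,k\}$ to eigenvalues in $\{k+1,k+2\}$. In the sequence $\lambda$ a number from the first set is never immediately followed by a number from the second. So all nonzero factors are one-dimensional. Read from the top of $F_\lambda$, and therefore from the bottom of $E$, they have eigenvalues $\lambda_1,\ldots,\lambda_n$. Conversely, a $\lambda$-chain and the unique composition series of $F_\lambda$ satisfy Definition~\ref{def:opposite}. This proves~\ref{it:chains_a}.

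In a $\lambda$-chain, the subrepresentation $E_{k+2}$ is a direct sum of lines $\langle u\rangle\subseteq V$, $\ell\subseteq W$ and $\ell_i\subseteq V_i$ for $1\leq i\leq k$. Invariance under $\beta$ means that each $\ell_i$ is spanned by $u$ and that every column of $u$ lies in $\ell$. Thus $u$ has rank one. Conversely, a matrix $u\in V$ of rank one determines such lines. We add them in the order $\langle u\rangle,\ell,\ell_1,\ldots,\ell_k$. We then add the summand $\CC$ and fill up $V,W,V_1,\ldots,V_k$, one dimension at a time. Every step gives a subrepresentation, and the result is a $\lambda$-chain.
\end{proof}

We now combine the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
If $V=0$, then the quadrics have no common zero. In that case we replace them by $t_1t_2$ and $t_1^2-t_2^2$ in two variables, which have no common zero and for which $V\neq0$. Let $I$ be the ideal given by Proposition~\ref{prop:realization} for $E$ and $\lambda$ as above. We have $n\leq(k+1)\big(\binom{k+1}{2}+1\big)$, and the whole construction takes polynomial time.

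By Theorem~\ref{thm:local_model} and Lemma~\ref{lem:two_quivers} we have $[I]\in\Slip_r$ if and only if $(E,F_\lambda,0)\in\cG_L^\circ$. By Proposition~\ref{prop:limits} and Lemma~\ref{lem:chains} this holds if and only if the quadrics have a common zero.

For the last claim we use the partition problem, which is NP-complete \cite{Kar72}. Positive integers $a_1,\ldots,a_k$ can be divided into two groups with equal sums if and only if the quadrics $t_2^2-t_1^2,\ldots,t_k^2-t_1^2$ and $(\sum_ia_it_i)^2$ have a common zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:border_rank}]
Let $I$ be the ideal constructed above. Take the tuple formed by bases of the spaces $I_d^\perp\subseteq S_d^*$ for $e\leq d\leq e+3$. By Lemma~\ref{lem:apolarity} it has simultaneous border rank at most $r$ if and only if some $[I']\in\Slip_r$ satisfies $I'_d\subseteq I_d$ in these degrees. The two ideals have the same Hilbert function, so these inclusions are equalities. Since $I$ is generated in these degrees, we get $I\subseteq I'$ and hence $I=I'$. Thus the tuple has simultaneous border rank at most $r$ if and only if $[I]\in\Slip_r$.
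\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnormal}]
Take $k=2$ and the single quadric $t_1t_2$. Then $V$ is the space of diagonal matrices, $n=9$, $r=378$ and $\lambda=(3,4,1,2,0,3,4,1,2)$. Normality at a point ascends and descends along smooth morphisms. By Proposition~\ref{prop:realization}, Theorem~\ref{thm:local_model} and Lemma~\ref{lem:two_quivers} it is therefore enough to show that $\cG_L^\circ$ is not normal at $(E,F_\lambda,0)$.

Suppose that it is normal there. The ring $\CC[\cG^\circ_L]$ is graded by the degree in $g$. Its part of degree zero is the coordinate ring of the closure $\Gamma\subseteq\Rep\times\Rep$ of the set of pairs of isomorphic representations. The ideal of the non-normal locus of $\cG_L^\circ$ is homogeneous, so it contains an element $f$ of degree zero with $f(E,F_\lambda)\neq0$. Then $\CC[\Gamma]_f$ is the degree zero part of a normal graded domain. Hence $\Gamma$ is normal at $(E,F_\lambda)$.

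Let $\widetilde{\Gamma}=\Proj\CC[\cG_L^\circ]$ be the variety of triples in $\cG_L^\circ$ with $g\neq0$ taken up to scalar. The projection $\widetilde{\Gamma}\to\Gamma$ is projective and surjective. It is birational by Schur's lemma, because a general representation of the quiver with two loops is simple. By Zariski's main theorem its fiber over $(E,F_\lambda)$ is connected.

On the other hand, by Proposition~\ref{prop:limits} and Lemma~\ref{lem:chains}\ref{it:chains_a} this fiber consists of the classes of the maps
\[
E\to E/E_8\cong\langle f_9\rangle\subseteq F_\lambda,
\]
where $E_\bullet$ is a $\lambda$-chain. There are exactly two such chains, one for each line $\langle u\rangle\subseteq V$ spanned by a matrix of rank one. Their terms $E_8$ differ, since $E_8\cap V_2=\langle u\rangle$. So the fiber consists of two points, a contradiction.
\end{proof}

\appendix
\section{Results used in the proofs of Theorem~\ref{thm:local_model} and Corollary~\ref{cor:border_rank}}

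Both statements are known. We include proofs of the versions that we use.

\begin{lemma}\label{lem:smoothness}
Let $f\colon X\to Y$ be a morphism of schemes of finite type over $\CC$, and let $a$ be a smooth closed point of $X$. If $T_aX\to T_{f(a)}Y$ is surjective, then $f$ is smooth at $a$.
\end{lemma}
\begin{proof}
Near $f(a)$, embed $Y$ as a closed subscheme of a smooth variety $Y'$ with the same tangent space at $f(a)$. The composition $X\to Y'$ is smooth at $a$, so $\cO_{Y',f(a)}\to\cO_{X,a}$ is injective. It factors through $\cO_{Y,f(a)}$. Hence $Y=Y'$ near $f(a)$.
\end{proof}

The second statement is the border apolarity lemma of \cite{BB21} for tuples of forms. We identify ternary forms of degree $d$ with elements of $S_d^*$, in such a way that powers of linear forms correspond to evaluations at points.

\begin{lemma}\label{lem:apolarity}
A tuple $(f_j)\in\bigoplus_jS_{d_j}^*$ has simultaneous border rank at most $r$ if and only if there is $[I]\in\Slip_r$ with $f_j\in I_{d_j}^\perp$ for all $j$.
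\end{lemma}
\begin{proof}
The pairs $([I],(f_j))$ as in the statement form a vector bundle over the irreducible projective variety $\Slip_r$. Its image in $\bigoplus_jS_{d_j}^*$ is closed. So the image is the closure of the image of the part lying over the ideals of $r$ distinct points with Hilbert function $h_r$. For such an ideal, $I_d^\perp$ is spanned by the $d$-th powers of the corresponding linear forms. These configurations are dense among all $r$-tuples of points, and the claim follows.
\end{proof}

\end{document}
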